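\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Leg}{\mathsf P}
\newcommand{\Han}{\mathsf H}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title{Padé approximants of entire functions\\ with one direction of maximal growth}
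\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The diagonal Padé approximants of an entire function may diverge at every point other than the origin. For functions of positive order, the known theorems on locally uniform convergence rest on positivity or on explicit formulas.

We prove convergence under an assumption on growth alone. It covers all regularly growing functions of order between zero and one whose zeros are asymptotic in direction to a ray, among them the hypergeometric functions ${}_pF_q$, $p<q$, with complex parameters. The rescaled poles fill an explicit arc that depends only on the order and on the ratio of the degrees, and we find the exact rates of Padé approximation and of best rational approximation on a disc. The same conclusions hold for the Mittag-Leffler functions of every order, which extends the theorem of Saff and Varga on the poles of the approximants to the exponential. We also show that growth alone no longer ensures convergence of the diagonal at order one.

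The main step is the construction of an S-curve in an external field with a branch point.
\end{abstract}

\tableofcontents

\section{Introduction}

Padé approximants are the rational counterpart of Taylor polynomials. They occur as convergents of continued fractions, as auxiliary functions in transcendence proofs and as stability functions of numerical schemes, and their denominators are a basic example of non-hermitian orthogonal polynomials; see \cite{BGM}. Given an entire function $f$ and integers $m,n\ge0$, there are polynomials $P$ and $Q\not\equiv0$ with
\begin{equation}\label{eq:pade}
\deg P\le m,\qquad \deg Q\le n,\qquad Q(z)f(z)-P(z)=O(z^{m+n+1}),\quad z\to0.
\end{equation}
The quotient $[m/n]=P/Q$ is unique, and is the Padé approximant of type $(m,n)$.

A classical problem asks for which $f$ the diagonal $[n/n]$ converges locally uniformly. The difficulty is to locate the poles, which Nuttall \cite{Nuttall} singled out in 1974 as an important unsolved problem of the theory. Convergence always holds in capacity \cite{Pommerenke}, and it holds almost everywhere if the order of $f$ is less than two \cite{Edrei}. On the other hand, Wallin \cite{Wallin} found an entire function whose diagonal diverges at every $z\ne0$.

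The positive results are of three kinds. The first relies on closed formulas, which are available for $\ee^z$ and for ${}_1F_1(1;\beta;z)$ \cite{BGM,SS}. For the exponential, Saff and Varga \cite{SV} went further and found the curves that attract the rescaled zeros and poles when $n/m$ has a limit. The second kind relies on positivity, the main example being the theorem of Arms and Edrei \cite{AE} on Pólya frequency series, whose zeros are all real and negative. The third kind, due to Lubinsky and to Levin and Lubinsky \cite{Lub85,LL86}, concerns functions of order zero with smooth and very rapidly decreasing coefficients.

The standard test case of positive order is the Mittag-Leffler function
\[
E_{\alpha,\beta}(z)=\sum_{j=0}^\infty\frac{z^j}{\Gamma(\alpha j+\beta)},\qquad \alpha>0,\quad \beta\in\C,
\]
which has order $1/\alpha$. Its Taylor polynomials are studied in the monograph of Edrei, Saff and Varga \cite{ESV}. For fixed $n$, its Padé approximants and best rational approximants are covered by results of Lubinsky \cite{Lub87} and of Levin and Lubinsky \cite{LL90} on smooth coefficients; the results of \cite{LL90} on the diagonal are confined to order zero. Dzyadyk \cite{Dzyadyk} treated the diagonal for the sine and cosine, which correspond to $\alpha=2$. Golub and Chip extended part of his results to the sequence $[n-1/n]$ for all $\alpha,\beta>0$, and for $\alpha>1$ Golub expressed the error through a quotient of Hankel determinants; see \cite{Golub} and the references there. For some other entire functions, Magnus and Nuttall \cite{MN} proposed a conjectural description by boundary value problems on arcs.

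To our knowledge, two questions have remained open. Is there a condition on the growth of a function of positive order, free of any positivity, that forces the diagonal to converge? And what replaces the Saff--Varga arc of poles, and the accompanying rate of convergence, for an arbitrary order?

We answer both. Here is the simplest case. Let $f$ have order $\rho\in(0,1)$, and suppose that its zeros $z_j$ satisfy $z_j\sim-cj^{1/\rho}$ with $c>0$; they need not be real. Let $\theta$ be the first positive zero of $\Leg_\rho(\cos\theta)$, where $\Leg_\rho$ is the Legendre function, and define $r_n$ by
\[
\log\max_{|z|=r_n}|f(z)|=\frac{2n}{\rho\,\Leg_{\rho-1}(\cos\theta)}.
\]
Then all the poles of $[n/n]$, divided by $r_n$, approach an arc from $\ee^{-\ii\theta}$ to $\ee^{\ii\theta}$ that depends only on $\rho$. Moreover, uniformly on compact sets,
\[
\bigl|f(z)-[n/n](z)\bigr|=\Bigl(\tfrac12\ee^{1/\rho}\sin\theta+o(1)\Bigr)^{2n}\,\Bigl|\frac z{r_n}\Bigr|^{2n+1}.
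\]
Our main theorem gives this for a larger class of functions and for non-diagonal sequences, and also for $E_{\alpha,\beta}$ with any $\alpha>0$ and $\beta\in\C$. For the functions already covered by the works above, what is new is the arc and the rate, and we make no claim to the convergence itself.

\section{Statement of results}

We first fix notation, and then describe the functions and the curves that enter the main theorem.

\subsection{Notation}

Throughout, $N=m+n$, and arguments, powers and logarithms take their principal values unless we say otherwise. We call $(m,n)$ \emph{non-degenerate} if the polynomial $Q$ in \eqref{eq:pade} is unique up to a constant factor, has degree $n$, and satisfies $Q(0)\neq0$. Then $[m/n]$ has exactly $n$ finite poles, because a common zero of $P$ and $Q$ could be divided out to give a second solution of \eqref{eq:pade}.

We write $v(r)=\log\max_{|z|=r}|f(z)|$, and $e_{m,n}(s)$ for the distance from $f$ to the rational functions of type $(m,n)$ in the uniform norm on $|z|\le s$. The Legendre functions are given by the Mehler--Dirichlet formula \cite[\S14.12]{DLMF}
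\begin{equation}\label{eq:MD}
\Leg_\nu(\cos t)=\frac2\pi\int_0^t\frac{\cos((\nu+\frac12)y)}{\sqrt{2\cos y-2\cos t}}\dd y,\qquad 0<t<\pi,
\end{equation}
together with $\Leg_\nu(1)=1$. In particular $\Leg_0=\Leg_{-1}=1$.

\subsection{The class of admissible functions}

\begin{definition}\label{def:class}
Suppose that either $0<\rho\le1$ and $\omega=\pi$, or $\rho>\frac12$ and $\omega=\frac\pi{2\rho}$. Put
\[
h(\zeta)=|\zeta|^\rho\cos\bigl(\rho\min\{|\arg\zeta|,\omega\}\bigr).
\]
A non-constant entire function $f$ is \emph{admissible}, of class $\Acal(\rho,\omega)$, if as $r\to\infty$
\begin{align}
\frac{\log|f(r\zeta)|}{v(r)}&\to h(\zeta)&&\text{locally uniformly in the sector }|\arg\zeta|<\omega,\label{eq:A1}\\
\frac{\log|f(r\zeta)|}{v(r)}&\le h(\zeta)+o(1)&&\text{locally uniformly in }\C\setminus\{0\}.\label{eq:A2}
\end{align}
\end{definition}

For such $f$ we have $v(tr)/v(r)\to t^\rho$ for each $t>0$, and hence $\log v(r)\sim\rho\log r$. No symmetry is assumed, and no rate is required in \eqref{eq:A1}.

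\begin{example}
Let $f$ have order less than one. Suppose that its zeros satisfy $\arg(-z_j)\to0$ and that their counting function is regularly varying with index $\rho\in(0,1)$. The classical asymptotics of canonical products \cite[Ch.~II]{Levin} give $f\in\Acal(\rho,\pi)$. For instance, if $\xi$ is Riemann's function, then $\xi(\frac12+\sqrt z)\in\Acal(\frac12,\pi)$, whether or not the Riemann hypothesis holds.
\end{example}

\begin{example}
By the expansions in \cite[\S16.11]{DLMF}, a non-terminating series ${}_pF_q$ with complex parameters belongs to $\Acal(\frac1{q+1-p},\pi)$ if $p<q$, and to $\Acal(1,\frac\pi2)$ if $p=q$. The case ${}_0F_1$ gives the Bessel functions of complex order.
\end{example}

\begin{example}\label{ex:ML}
By the expansions in \cite[Ch.~4]{GKMR}, the function $E_{\alpha,\beta}$ belongs to $\Acal(\frac1\alpha,\pi)$ if $\alpha\ge2$, and to $\Acal(\frac1\alpha,\frac{\pi\alpha}2)$ if $\alpha<2$. In both cases $v(r)\sim r^{1/\alpha}$.
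\end{example}

\subsection{The limiting arc}\label{sec:arc}

Fix $\rho>0$ and $\tau\in[0,1)$, and put $k=1-2\tau$. Let $\theta$ be the smallest solution in $[0,\pi)$ of
\begin{equation}\label{eq:theta}
\Leg_\rho(\cos\theta)=k\,\Leg_{\rho-1}(\cos\theta),
\end{equation}
and define the positive constants
\begin{equation}\label{eq:Tkappa}
T=\frac1{\rho\,\Leg_{\rho-1}(\cos\theta)},\qquad
\kappa=\ee^{1/\rho}\Bigl(\sin\frac\theta2\Bigr)^{2\tau}\Bigl(\cos\frac\theta2\Bigr)^{2-2\tau}.
\end{equation}
If $\tau>0$, consider in the sector $0<|\zeta|<1$, $|\arg\zeta|<\theta$ the function
\begin{equation}\label{eq:Phi}
\Phi(\zeta)=\int_{\ee^{\ii\theta}}^\zeta\Bigl(1-\frac{\zeta^\rho}{t^\rho}\Bigr)\frac{1-kt}{\sqrt{1-2t\cos\theta+t^2}}\,\frac{\mathrm dt}t,
\end{equation}
where the root is holomorphic in the unit disc and equals $1$ at the origin. Each radius of the sector contains exactly one zero of $\re\Phi$. These zeros, together with $\ee^{\pm\ii\theta}$, form an analytic arc $\Gamma$, and
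\[
\mathrm d\mu=\frac1{2\pi\tau}|\Phi'(\zeta)|\,|\mathrm d\zeta|
\]
is a probability measure on $\Gamma$. Let $\Delta$ be the domain bounded by $\Gamma$ and the circular arc $A=\{\ee^{\ii y}:|y|\le\theta\}$, and let $\Dcal$ be the open unit disc with $\overline\Delta$ removed. Thus $\Dcal$ is a domain containing the origin. The assertions made here are proved in Lemma~\ref{lem:theta} and Proposition~\ref{prop:arc}.

If $\tau=0$, then $\theta=0$, $T=1/\rho$ and $\kappa=\ee^{1/\rho}$. In this case we let $\Gamma=\{1\}$ and $\mu=\delta_1$, and $\Dcal$ is the unit disc.

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $(m,n)$ run through a sequence with $N\to\infty$ and $n/N\to\tau\in[0,1)$. Assume one of the following.
\begin{enumerate}[(I)]
\item $f\in\Acal(\rho,\pi)$, where $0<\rho\le1$.
\item $f\in\Acal(\rho,\frac\pi{2\rho})$, where $\rho>\frac12$, $\tau\le\frac12$ and $\theta<\frac\pi{2\rho}$.
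\item $f=E_{1/\rho,\beta}$, where $\rho\ge1$, $\beta\in\C$ and $n\le m+1$.
\end{enumerate}
Define $r=r_N$ by $v(r)=TN$. Then the following statements hold.
\begin{enumerate}[(1)]
\item All but finitely many of the pairs $(m,n)$ are non-degenerate.
\item Every neighborhood of $\Gamma$ eventually contains all finite poles of $\zeta\mapsto[m/n](r\zeta)$. If $\tau>0$, their normalized counting measures converge weakly to $\mu$.
\item Locally uniformly for $\zeta\in\Dcal$,
\[
\frac1N\log\left|\frac{f(r\zeta)-[m/n](r\zeta)}{\zeta^{N+1}}\right|\longrightarrow\log\kappa-2\tau\int\log\Bigl|1-\frac\zeta t\Bigr|\dd\mu(t).
\]
\end{enumerate}
\end{theorem}

In (II), the inequality $\theta<\frac\pi{2\rho}$ holds for every $\tau\le\frac12$ if $\rho<1$, for $\tau<\frac12$ if $\rho=1$, and on a non-empty interval $[0,\tau_\rho)$ if $\rho>1$; see Lemma~\ref{lem:theta}.

\begin{corollary}\label{cor:conv}
Under the assumptions of Theorem~\ref{thm:main}, uniformly on compact subsets of $\C$,
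\begin{equation}\label{eq:rate}
\bigl|f(z)-[m/n](z)\bigr|=(\kappa+o(1))^N\,|z/r|^{N+1}.
\end{equation}
In particular, $[m/n]\to f$ locally uniformly in $\C$ as $m\to\infty$ in each of these situations:
\begin{itemize}
\item $f$ is admissible of order $\rho<1$, and $n\le m+o(m)$;
\item $f\in\Acal(\rho,\pi)$, and $n=O(m)$;
\item $f=E_{\alpha,\beta}$ with $\alpha>0$ and $\beta\in\C$, and $n\le m+1$.
\end{itemize}
\end{corollary}

\begin{corollary}\label{cor:best}
Under the assumptions of Theorem~\ref{thm:main}, $e_{m,n}(s)^{1/N}\sim\kappa s/r$ for each $s>0$. If $\rho<1$, then in addition
\[
\max_{|z|\le s}\bigl|f(z)-[m/n](z)\bigr|=(1+o(1))\,e_{m,n}(s).
\]
\end{corollary}

For $f=\ee^z$ one finds $\cos\theta=1-2\tau$ and $r=N$, and $\Gamma$ is the arc of poles of Saff and Varga. For $f(z)=E_{1/2,1}(z)=\ee^{z^2}\operatorname{erfc}(-z)$ and $m=n$ one finds $\cos\theta=1/\sqrt3$, and so
\[
e_{n,n}(s)^{1/n}\sim\frac{\ee\,s^2}{6\sqrt3\,n}.
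\]

By Corollary~\ref{cor:conv}, the diagonal converges for every admissible function of order less than one. This bound on the order cannot be relaxed to $\rho\le1$.

\begin{theorem}\label{thm:sharp}
There is an entire function $g$ of order zero such that the poles of the diagonal Padé approximants of $\ee^z+g(z)\in\Acal(1,\frac\pi2)$ accumulate at the origin.
\end{theorem}

\subsection{Strategy}

After rescaling, the denominator $Q$ is orthogonal, without conjugation, with respect to the weight $f(r\zeta)\zeta^{-N-1}$ on a loop around the origin. In the sector of growth this weight behaves like $\ee^{-NW}$, where
\begin{equation}\label{eq:W}
W(\zeta)=\log\zeta-T\zeta^\rho.
\end{equation}
According to the theory of Stahl \cite{Stahl} and of Gonchar and Rakhmanov \cite{GR}, the loop should be moved onto an S-curve for the external field $\re W$. This is a curve for which the total equilibrium potential has equal normal derivatives on the two sides of the support. When $\rho$ is not an integer, $W'$ is not rational and no rational quadratic differential describes the curve.

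We use instead that the operator $\zeta\frac{\mathrm d}{\mathrm d\zeta}-\rho$ annihilates $\zeta^\rho$. It turns the derivative of the phase into an algebraic function whose signs can be read off. This identity is a relative of the formula of Buyarov and Rakhmanov \cite{BR} for the dependence of an equilibrium measure on its mass. It gives monotonicity along rays and differential inequalities along the unit circle, and these produce $\Gamma$. We then complete $\Gamma$ to a contour inside the set where the variational inequality is strict, as is done in \cite{KS,AS} for fields with rational derivative. Only an upper bound for $|f|$ is needed on the added part, which is why the zeros of $f$ cause no trouble.

The Riemann--Hilbert method then excludes stray poles. We apply it to the exact weight, with moving endpoints, so that no error term is needed in \eqref{eq:A1}.

\subsection{Organization of the paper}

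Section~\ref{sec:S} constructs the arc and the contour. Section~\ref{sec:asym} proves Theorem~\ref{thm:main} and its corollaries, and Section~\ref{sec:sharp} proves Theorem~\ref{thm:sharp}. Appendix~\ref{app} contains the result on orthogonal polynomials that is used in Section~\ref{sec:asym}.

\section{The S-curve}\label{sec:S}

In this section $\rho>0$ and $0<\tau<1$, so that $|k|<1$.

\subsection{Finding the endpoints}

\begin{lemma}\label{lem:theta}
Equation \eqref{eq:theta} has a smallest solution $\theta\in(0,\pi)$. It increases continuously with $\tau$, tends to $0$ with $\tau$, and satisfies $\Leg_{\rho-1}(\cos\theta)>0$ and $\rho\theta<\pi$. If $\frac12<\rho<1$ and $\tau\le\frac12$, then $\rho\theta<\frac\pi2$.
\end{lemma}

\begin{proof}
Let $[0,t_*)\subset[0,\pi)$ be the largest interval on which $\Leg_{\rho-1}(\cos t)>0$, and put $q(t)=\Leg_\rho(\cos t)/\Leg_{\rho-1}(\cos t)$ there. The relations \cite[\S14.10]{DLMF}
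\[
(1-x^2)\Leg_\rho'=\rho(\Leg_{\rho-1}-x\Leg_\rho),\qquad(1-x^2)\Leg_{\rho-1}'=\rho(x\Leg_{\rho-1}-\Leg_\rho)
\]
give
\begin{equation}\label{eq:riccati}
q'=-\rho\,\frac{1-2q\cos t+q^2}{\sin t}<0,\qquad q(0)=1.
\end{equation}
They also show that $\Leg_\rho$ and $\Leg_{\rho-1}$ have no common zero in $(-1,1)$. Hence $q\to-\infty$ at $t_*$ if $t_*<\pi$. If $t_*=\pi$, then $q$ cannot have a limit greater than $-1$ at $\pi$, since $q'$ would not be integrable. So $q$ takes the value $k$ exactly once, and $\theta=q^{-1}(k)$.

By \eqref{eq:MD},
\begin{equation}\label{eq:MD2}
\frac\pi2\bigl(\Leg_\rho-k\Leg_{\rho-1}\bigr)(\cos t)=\int_0^t\frac{2\tau\cos\frac y2\cos\rho y-2(1-\tau)\sin\frac y2\sin\rho y}{\sqrt{2\cos y-2\cos t}}\dd y.
\end{equation}
Let $\rho>1$ and $t=\pi/\rho$. The function $\cos\frac y2/\sqrt{2\cos y-2\cos t}$ increases on $(0,t)$, and $\cos\rho y$ is odd about the midpoint and positive before it. So the integral is negative. The left-hand side is positive at $t=0$, and therefore $\theta<\pi/\rho$. For $\rho\le1$ this inequality is trivial.

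Finally let $\frac12<\rho<1$, so that $t_*=\pi$ by \eqref{eq:MD}. We claim that $q(t)<\cos\rho t$ on $(0,\frac\pi{2\rho}]$. This holds for small $t$, because $q(t)=1-\rho t^2/2+O(t^4)$. At a first point of equality we would have $q\ge0$ and $q>c$, where $c=\cos t$. Then
\[
1-2qc+q^2=\frac{(1-c^2)+(1-q^2)}2+\frac{(3q-c)(q-c)}2>\sin t\,\sin\rho t.
\]
By \eqref{eq:riccati} this gives $q'<(\cos\rho t)'$, which is impossible at such a point. Hence $q(\frac\pi{2\rho})<0\le k$ when $\tau\le\frac12$.
\end{proof}

\subsection{A differential equation for the phase}

Write $a=\ee^{\ii\theta}$, $c=\cos\theta$ and $\Omega=\C\setminus(-\infty,0]$. Since $\Gamma$ is not yet known, we place the cut provisionally on the circular arc $A$. Let $R_0$ be the branch of $\sqrt{(\zeta-a)(\zeta-\bar a)}$ in $\C\setminus A$ with $R_0\sim\zeta$ at infinity. Then $R_0(0)=-1$, and $R_0(\ee^{\ii y})=\ee^{\ii y/2}\sqrt{2\cos y-2c}$ on the outer side of $A$.

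Let $\gamma\subset\Omega$ be a positively oriented loop around $A$. Collapsing it onto $A$ and using \eqref{eq:MD}, we get $\frac1{2\pi\ii}\oint_\gamma t^\nu R_0^{-1}\mathrm dt=\Leg_\nu(c)$. So \eqref{eq:theta} and \eqref{eq:Tkappa} say that
\begin{equation}\label{eq:moments}
\frac1{2\pi\ii}\oint_\gamma\frac{W'(t)}{R_0(t)}\dd t=0,\qquad\frac1{2\pi\ii}\oint_\gamma\frac{tW'(t)}{R_0(t)}\dd t=2\tau.
\end{equation}
For $\zeta$ inside and outside $\gamma$, respectively, put
\begin{equation}\label{eq:HC}
H(\zeta)=\frac1{2\pi\ii}\oint_\gamma\frac{W'(t)\dd t}{R_0(t)(t-\zeta)},\qquad
2\tau C_0(\zeta)=\frac{R_0(\zeta)}{2\pi\ii}\oint_\gamma\frac{W'(t)\dd t}{R_0(t)(\zeta-t)}.
\end{equation}
Moving $\gamma$, we see that $H$ is holomorphic in $\Omega$ and $C_0$ in $\C\setminus A$. Both commute with complex conjugation. The residue theorem and \eqref{eq:moments} give
\begin{equation}\label{eq:RH0}
W'-2\tau C_0=R_0H,\qquad C_0(\zeta)=\zeta^{-1}+O(\zeta^{-2}),\quad\zeta\to\infty.
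\end{equation}

Put $D=\zeta\frac{\mathrm d}{\mathrm d\zeta}$ and $\Xi=\zeta R_0H=1-\rho T\zeta^\rho-2\tau\zeta C_0$. The two expressions for $\Xi$ yield
\[
R_0\,(D-\rho)\Xi=R_0^2\,(D-\rho)(\zeta H)+\zeta^2(\zeta-c)H=-R_0\bigl(\rho+2\tau(D-\rho)(\zeta C_0)\bigr).
\]
The middle expression is holomorphic in $\Omega$ and the last one in $\C\setminus A$, so the function is entire. It equals $\rho$ at the origin and is $-\rho k\zeta+O(1)$ at infinity. Therefore
\begin{equation}\label{eq:ODE}
(D-\rho)\Xi=\rho K,\qquad\text{where}\quad K(\zeta)=\frac{1-k\zeta}{R_0(\zeta)}.
\end{equation}
Evaluating the middle expression at $a$ and $\bar a$ shows that $H$ does not vanish at these points.

Now define
\[
\psi_0(\zeta)=\re\int_a^\zeta\Xi(t)\frac{\mathrm dt}t\quad\text{in }\Omega\setminus A,\qquad
G(\zeta)=\re\int_a^\zeta K(t)\frac{\mathrm dt}t\quad\text{in }\C\setminus(A\cup\{0\}).
\]
The periods of the integrals are imaginary, by \eqref{eq:RH0} and because $K/t$ has real residues at $0$ and $\infty$. So both functions are single-valued. They take opposite values on the two sides of $A$, vanish at $a$ and $\bar a$, and are symmetric in the real axis. By symmetry, $\psi_0$ extends continuously to the negative axis. Since $\Xi(a)=0$, equation \eqref{eq:ODE} gives
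\begin{equation}\label{eq:Xi}
\Xi(\zeta)=\rho\int_a^\zeta\frac{\zeta^\rho}{t^\rho}K(t)\frac{\mathrm dt}t.
\end{equation}
Thus $\Xi=D\Phi$ and $\psi_0=\re\Phi$ in the sector where \eqref{eq:Phi} is defined. In the coordinates $\zeta=\ee^{x+\ii y}$, which we use for the rest of this section,
\begin{equation}\label{eq:real}
\partial_xG=\re K,\qquad\partial_yG=-\im K,\qquad\partial_x\bigl(\ee^{-\rho x}\psi_0\bigr)=\rho\,\ee^{-\rho x}G.
\end{equation}
The last identity is the real part of the integrated form of \eqref{eq:ODE}.

We next determine the signs of $G$ and $\psi_0$. Put $X=\frac12(\zeta+\zeta^{-1})$. We have $1-k\zeta=\tau(1+\zeta)+(1-\tau)(1-\zeta)$, $(1\pm\zeta)^2=2\zeta(X\pm1)$ and $R_0^2=2\zeta(X-c)$. Hence
\begin{equation}\label{eq:K}
K=\pm\tau\sqrt{\frac{X+1}{X-c}}-(1-\tau)\sqrt{\frac{X-1}{X-c}},
\end{equation}
with the upper sign for $|\zeta|>1$ and the lower sign for $|\zeta|<1$. The roots are principal: the radicands avoid $(-\infty,0]$ because $X\notin[-1,1]$, and the signs are checked at $\infty$ and at $0$.

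In the next two lemmas, values on the unit circle are limits from inside. From \eqref{eq:K},
\begin{equation}\label{eq:Kcircle}
K(\ee^{\ii y})=\begin{cases}-s_1+\ii s_2,&0<y<\theta,\\-s_2-\ii s_1,&\theta<y<\pi,\end{cases}
\qquad
s_1=\frac{2\tau\cos\frac y2}{|2\cos y-2c|^{1/2}},\quad s_2=\frac{2(1-\tau)\sin\frac y2}{|2\cos y-2c|^{1/2}}.
\end{equation}
Writing $s_1=\tau|1-\cos^2\frac\theta2/\cos^2\frac y2|^{-1/2}$ and $s_2=(1-\tau)|1-\sin^2\frac\theta2/\sin^2\frac y2|^{-1/2}$, we see that $s_1$ increases on $(0,\theta)$ and $s_2$ decreases on $(\theta,\pi)$.

\begin{lemma}\label{lem:G}
The functions $G$ and $K$ have the following properties.
\begin{enumerate}[(i)]
\item $G>0$ for $0<|\zeta|\le1$, except at $a$ and $\bar a$.
\item $\im K<0$ for $|\zeta|>1$, $\im\zeta>0$.
\item Let $\tau\le\frac12$ and $\theta<\omega<\pi$. If $x\mapsto G(\ee^{x+\ii\omega})$ has a zero in $(0,\infty)$, then it is strictly decreasing from its first zero on.
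\end{enumerate}
\end{lemma}

\begin{proof}
On the unit circle, $\partial_yG$ equals $-s_2$ on $(0,\theta)$ and $s_1$ on $(\theta,\pi)$, and $G(a)=0$. Inside the disc, $\partial_xG=\re K<0$ by \eqref{eq:K}. This proves (i). In the region of (ii) we have $\im X>0$. The first radicand in \eqref{eq:K} then lies in the lower half-plane and the second in the upper one, which proves (ii).

For (iii) we have $0\le k<1$. In the variable $u=\zeta/(1-k\zeta)$,
\[
K^{-2}=|1-ka|^2\,(u-u(a))(u-u(\bar a)).
\]
This quadratic is negative exactly on the two vertical half-lines that join its zeros to infinity. So $\re K$ vanishes exactly on the circular arc from $a$ to $\bar a$ through $1/k$. Let $\Kcal$ be the closed disc whose boundary contains this arc; if $k=0$, let $\Kcal$ be the half-plane $\re\zeta\ge c$. Then $\Kcal$ meets the unit circle in $A$. Testing real points, we find for $|\zeta|>1$ that $\re K\ge0$ in $\Kcal$ and $\re K<0$ outside $\Kcal$.

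The ray $\{\ee^{x+\ii\omega}:x\ge0\}$ starts outside $\Kcal$. If it misses $\Kcal$, then $G$ is strictly decreasing along it. Otherwise let $\zeta_1$ be its first point in $\Kcal$. By convexity $0\notin\Kcal$, and $\zeta_1$ lies on the part of $\partial\Kcal$ visible from the origin. On the upper half of that part, modulus and argument increase together. Since $|a|<|\zeta_1|$, the coordinate $y$ increases along $\partial\Kcal$ from $a$ to $\zeta_1$. There $\mathrm dG=-\im K\dd y>0$, so $G(\zeta_1)>0$. Along the ray, $G$ thus decreases to a positive value, does not decrease within $\Kcal$, and is strictly decreasing once the ray has left $\Kcal$. This proves (iii).
\end{proof}

\begin{lemma}\label{lem:psi}
We have $\psi_0(\ee^{\ii y})>0$ for $|y|<\theta$. The same holds for $\theta<|y|\le y_*$, where $y_*=\pi$ if $\rho\le1$, and $y_*$ is some number greater than $\max\{\theta,\frac\pi{2\rho}\}$ if $\rho>1$.
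\end{lemma}

\begin{proof}
Let $p(y)=\partial_y\psi_0(\ee^{\ii y})=-\im\Xi(\ee^{\ii y})$. It suffices to show that $p<0$ on $(0,\theta)$ and $p>0$ on $(\theta,y_*)$. By \eqref{eq:ODE}, $\partial_y\Xi=\ii\rho(\Xi+K)$. Differentiating again and using \eqref{eq:Kcircle},
\[
p''+\rho^2p=\rho^2\im K-\rho\,\partial_y\re K=\begin{cases}\rho^2s_2+\rho s_1'>0,&0<y<\theta,\\-\rho^2s_1+\rho s_2'<0,&\theta<y<\pi.\end{cases}
\]
On an interval of length less than $\pi/\rho$ with midpoint $y_0$, the function $\sigma=\cos\rho(y-y_0)$ is positive and $(\sigma^2(p/\sigma)')'=\sigma(p''+\rho^2p)$. So the maximum principle applies to $p/\sigma$. Since $p(0)=p(\theta)=0$ and $\rho\theta<\pi$, we get $p<0$ on $(0,\theta)$. If $\rho\le1$, then $\pi-\theta<\pi/\rho$ and $p(\pi)=\rho T\sin\rho\pi\ge0$, so $p>0$ on $(\theta,\pi)$.

Now let $\rho>1$. The angle $\chi(y)=\arctan(s_2/s_1)=\arctan(\frac{1-\tau}\tau\tan\frac y2)$ increases with $y$. By \eqref{eq:theta} and \eqref{eq:MD2},
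\[
\int_0^\theta|K|\cos(\chi(y)+\rho y)\dd y=0,
\]
and so $\chi(\theta)+\rho\theta>\frac\pi2$. By \eqref{eq:Xi} and \eqref{eq:Kcircle},
\[
p(y)=\rho\int_\theta^y|K(\ee^{\ii t})|\sin\bigl(\chi(t)-\rho(y-t)\bigr)\dd t,\qquad\theta<y<\pi.
\]
This is positive as long as $\rho y\le\chi(\theta)+\rho\theta$, which completes the proof.
\end{proof}

\subsection{Constructing the arc}

\begin{proposition}\label{prop:arc}
The set $\Gamma$ of Section~\ref{sec:arc} is an analytic Jordan arc from $\bar a$ to $a$ that meets each radius of the sector once, and $\mu$ is a probability measure. Let $U(\zeta)=\int\log|\zeta-t|\dd\mu(t)$, and let $R$ be the branch of $\sqrt{(\zeta-a)(\zeta-\bar a)}$ in $\C\setminus\Gamma$ with $R\sim\zeta$ at infinity. Then $H$ has no zeros on $\Gamma$, and
\begin{equation}\label{eq:regular}
W'(\zeta)-2\tau\int\frac{\mathrm d\mu(t)}{\zeta-t}=R(\zeta)H(\zeta),\qquad\zeta\in\Omega\setminus\Gamma.
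\end{equation}
There is a real constant $\lambda$ such that $\psi=\re W-2\tau U-\lambda$ vanishes on $\Gamma$, equals $\psi_0$ outside $\overline\Delta$, and equals $-\psi_0$ in $\Delta$. Finally,
\begin{equation}\label{eq:kappa}
2\tau U(0)+\lambda=-\log\kappa.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:real} and Lemma~\ref{lem:G}(i), the function $\ee^{-\rho x}\psi_0$ has positive $x$-derivative for $x<0$. It tends to $-\infty$ as $x\to-\infty$, because $\psi_0=x+O(1)$ there. For $|y|<\theta$ it is positive at $x=0$ by Lemma~\ref{lem:psi}. So it has exactly one zero $x(y)<0$, which is analytic in $y$, and $\Xi\ne0$ at that point. For $|y|=\theta$ it vanishes at $x=0$, so it is negative for $x<0$. By continuity, $x(y)\to0$ as $y\to\pm\theta$.

Since $H(a)\ne0$, near $a$ we have $\psi_0=\re\xi^{3/2}$ for a conformal coordinate $\xi$. The zero set of this function consists of three analytic arcs, and $\Gamma$ follows one of them. The same holds at $\bar a$. Hence $\Gamma$ is an analytic arc on which $H\ne0$.

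Define $\psi$ as $\psi_0$ outside $\overline\Delta$ and as $-\psi_0$ in $\Delta$. The branches $R$ and $R_0$ are related in the same way, so $\psi=\re\int_a^\zeta RH\dd t$. This function is continuous in $\Omega$, harmonic off $\Gamma$, and equal to $-|\psi_0|$ near the interior points of $\Gamma$. By \eqref{eq:RH0}, the function $(\re W-\psi)/2\tau$ is the real part of a primitive of $C_0$ outside $\overline\Delta$. So it extends harmonically across $(-\infty,0]$, and equals $\log|\zeta|+\lambda/2\tau+o(1)$ at infinity for some $\lambda$. It is subharmonic in $\C$, the two endpoints being removable, and its Riesz measure is $|\nabla\psi_0|\,|\mathrm d\zeta|/2\pi\tau=\mu$. It follows that $\mu$ has mass one and that the function equals $U+\lambda/2\tau$. Differentiation gives \eqref{eq:regular}.

For the last claim, and for later use, put
\begin{equation}\label{eq:B}
B(\zeta)=2\tau U(\zeta)-\log|\zeta|+\lambda=-\psi(\zeta)-T\re\zeta^\rho.
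\end{equation}
By \eqref{eq:real},
\begin{equation}\label{eq:BODE}
\partial_xB-\rho B=-\rho G\qquad\text{outside }\overline\Delta.
\end{equation}
As $\zeta\to0$ we have $\partial_xB\to-1$, and hence $B=G-1/\rho+o(1)$. The functions $1/R_0$ and $1/(tR_0)$ have the primitives $\log(t-c+R_0)$ and $\log((1-ct-R_0)/t)$. Therefore
\[
G(\zeta)=-\log|\zeta|+\log\frac2{\sin\theta}-k\log\cot\frac\theta2+o(1),\qquad\zeta\to0,
\]
and \eqref{eq:kappa} follows.
\end{proof}

\subsection{Completing the arc to a contour}

In cases (I) and (II) put $h_*=h$, and in case (III) put $h_*(\zeta)=\re\zeta^\rho$.

\begin{proposition}\label{prop:contour}
In each case of Theorem~\ref{thm:main} with $\tau>0$, there is a simple piecewise smooth curve $\Sigma\supset\Gamma$ such that $\Sigma\setminus\Gamma\subset\{|\zeta|\ge1\}$ and
\begin{equation}\label{eq:ineq}
B+Th_*<0\quad\text{on }\Sigma\setminus\Gamma.
\end{equation}
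In cases (I) and (II), $\Sigma$ is a closed curve around the origin. In case (III), it lies in the sector $|\arg\zeta|<\pi/\rho$ and its two ends lie on the rays $\arg\zeta=\pm\frac{3\pi}{4\rho}$.
\end{proposition}

\begin{proof}
Wherever $h_*=\re\zeta^\rho$, inequality \eqref{eq:ineq} means that $\psi>0$. Uniformly in $y$, we have $B=-kx+\lambda+o(1)$ and $\partial_yB=o(1)$ as $x\to\infty$. So \eqref{eq:BODE} integrates to
\begin{equation}\label{eq:Bint}
B(\ee^{x+\ii y})=\rho\int_x^\infty\ee^{\rho(x-s)}G(\ee^{s+\ii y})\dd s,\qquad x\ge0.
\end{equation}

\emph{Case (I).} Add to $\Gamma$ the arc $\theta\le|y|\le\pi$ of the unit circle, and apply Lemma~\ref{lem:psi}.

\emph{Case (II).} Let $\omega=\frac\pi{2\rho}$. Add first the arcs $\theta\le|y|\le\omega$ of the unit circle, where Lemma~\ref{lem:psi} applies. In particular $B(\ee^{\ii\omega})<0$. By \eqref{eq:Bint}, $G$ takes a negative value on the ray $y=\omega$, $x>0$. As $G(\ee^{\ii\omega})>0$, it has a first zero $x_0>0$ there. On $[0,x_0]$ the function $\ee^{-\rho x}B$ decreases by \eqref{eq:BODE}, so $B<0$. For $x\ge x_0$, Lemma~\ref{lem:G}(iii) and \eqref{eq:Bint} give $B<G\le0$. Thus $B$ is negative on the whole ray, and bounded away from zero for large $x$. By the uniform behavior of $B$ at infinity, $B<0$ on a large circle. We follow the rays $y=\pm\omega$ out to this circle and close the curve along its arc $\omega\le|y|\le\pi$. On these last pieces $h_*=0$.

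\emph{Case (III).} Let $\Pi=\{x\ge0,\ 0\le y\le\pi/\rho\}$, and recall that $\theta<\pi/\rho$. The function $\psi$ is harmonic near each point of $\Pi\setminus\{a\}$. By Lemma~\ref{lem:psi}, it is non-positive on $A$, and positive on a short arc of the unit circle just beyond $a$. Let $O$ be the component of $\{\zeta\in\Pi:\psi>0\}$ that contains this short arc. We claim that $O$ is unbounded.

If not, $\psi$ has a positive local maximum relative to $\Pi$, which must lie on $\partial\Pi$. It does not lie on the unit circle, since there $y>\theta$ and $\partial_x\psi=\rho(\psi+G)>0$. On the two straight sides, Hopf's lemma would make the outer normal derivative positive. But $\partial_y\psi=0$ for $y=0$ by symmetry. For $y=\pi/\rho$, formulas \eqref{eq:B}, \eqref{eq:Bint} and Lemma~\ref{lem:G}(ii) give
\[
\partial_y\psi=-\partial_yB=\rho\int_x^\infty\ee^{\rho(x-s)}\im K(\ee^{s+\ii y})\dd s\le0.
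\]
This proves the claim.

For large $x$ we have $\psi=-T\ee^{\rho x}\cos\rho y+O(x)$ and $\partial_y\psi=\rho T\ee^{\rho x}\sin\rho y+o(1)$. So the set of $y\in[0,\pi/\rho]$ with $\psi>0$ is an interval containing $\frac{3\pi}{4\rho}$, and $O$ contains the far part of the ray $y=\frac{3\pi}{4\rho}$. Start at $a$, follow the short arc, and continue by a simple path in the interior of $O$ that ends with this ray. The path, its mirror image and $\Gamma$ form $\Sigma$.
\end{proof}

\section{Asymptotics of the approximants}\label{sec:asym}

\subsection{Reduction to orthogonality}

Put $F(\zeta)=f(r\zeta)$, whose Padé approximant is $[m/n](r\zeta)$. From now on $P$ and $Q$ refer to $F$. Let $\Sigma$ be a positively oriented Jordan curve around the origin, and let
\begin{equation}\label{eq:w}
w(\zeta)=F(\zeta)\zeta^{-N-1}.
\end{equation}
For any polynomial $Q$ of degree at most $n$, the coefficient of $\zeta^l$ in $QF$ is
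\begin{equation}\label{eq:coef}
\frac1{2\pi\ii}\int_\Sigma Q(t)\,t^{N-l}w(t)\dd t.
\end{equation}
Taking $m<l\le N$, we see that $Q\not\equiv0$ is a Padé denominator if and only if
\begin{equation}\label{eq:orth}
\int_\Sigma Q(t)\,t^jw(t)\dd t=0,\qquad j=0,\dots,n-1.
\end{equation}
Summing over $l>N$ then gives
\begin{equation}\label{eq:error}
\frac{F(\zeta)-P(\zeta)/Q(\zeta)}{\zeta^{N+1}}=\mathcal E(\zeta),\qquad\text{where}\quad
\mathcal E(\zeta)=\frac1{2\pi\ii\,Q(\zeta)}\int_\Sigma\frac{Q(t)w(t)}{t-\zeta}\dd t.
\end{equation}
This holds near the origin, and by continuation in the component of $\C\setminus\Sigma$ that contains it.

In case (III) with $\tau>0$ we use instead the unbounded curve of Proposition~\ref{prop:contour}, oriented upwards, and the weight
\begin{equation}\label{eq:wML}
w(\zeta)=\rho\,(r\zeta)^{\rho(1-\beta)}\ee^{(r\zeta)^\rho}\zeta^{-N-1}.
\end{equation}
The substitution $u=(rt)^\rho$ in Hankel's integral for the reciprocal gamma function shows that $\frac1{2\pi\ii}\int_\Sigma t^{N-l}w\dd t$ is the $l$-th Taylor coefficient of $F$ for every $l\ge0$. Hence \eqref{eq:coef} remains valid for $l\ge n$. Since $n\le m+1$, this covers all $l>m$, and \eqref{eq:orth} and \eqref{eq:error} follow as before.

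\subsection{Proof of Theorem~\ref{thm:main} for positive \texorpdfstring{$\tau$}{tau}}

By Proposition~\ref{prop:arc}, $\Gamma$ is a regular arc, in the sense of Appendix~\ref{app}, for $V=W/\tau$, with constant $\ell=\lambda/\tau$. Take $\Sigma$ from Proposition~\ref{prop:contour}, and let $\Sigma_0$ consist of $\Gamma$ and two short adjacent pieces of the unit circle. We check the hypotheses of Proposition~\ref{prop:RH}.

In cases (I) and (II), fix a simply connected neighborhood of $\Sigma_0$ that is relatively compact in the sector $|\arg\zeta|<\omega$. By \eqref{eq:A1}, $F$ eventually has no zeros there, and a branch of $N^{-1}\log F$ converges to $T\zeta^\rho$. So $-n^{-1}\log w\to V$. By \eqref{eq:A2}, uniformly on $\Sigma$,
\[
\frac1N\log\bigl(|w|\,\ee^{n(2U+\ell)}\bigr)\le B+Th_*+o(1).
\]
By \eqref{eq:ineq} and compactness, the right-hand side is eventually below a negative constant on $\Sigma\setminus\Sigma_0$. This gives \eqref{eq:tail}.

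In case (III) we have $r^\rho/N\to T$, so again $-n^{-1}\log w\to V$ near $\Sigma_0$. By \eqref{eq:wML}, the last display holds with $o(1)$ replaced by $o(1)|\zeta|^\rho$. On $\Sigma\setminus\Sigma_0$ we have $B+Th_*\le-\delta|\zeta|^\rho$ for some $\delta>0$, by \eqref{eq:ineq} and the direction of the two ends. Since $\rho\ge1$, this gives \eqref{eq:tail}.

By Proposition~\ref{prop:RH}, for large $N$ the solution $Q$ of \eqref{eq:orth} is unique up to a factor and has degree $n$. Its zeros approach $\Gamma$ and are distributed according to $\mu$. As $0\notin\Gamma$, statements (1) and (2) follow. The domain $\Dcal$ contains the origin and does not meet $\Sigma$. So \eqref{eq:error} holds in $\Dcal$, and \eqref{eq:second} gives $N^{-1}\log|\mathcal E|\to-2\tau U-\lambda$ locally uniformly there. In view of \eqref{eq:kappa}, this is (3).\qed

\subsection{Proof of Theorem~\ref{thm:main} for \texorpdfstring{$\tau=0$}{tau=0}}

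By Example~\ref{ex:ML}, case (III) is now contained in case (II), and we use the weight \eqref{eq:w}. Passing to subsequences, we may assume that $n$ is constant or that $n\to\infty$.

Near $\zeta=1$, the functions $W_N=-N^{-1}\log w$ converge to $W=\log\zeta-\zeta^\rho/\rho$. Since $W'(1)=0$ and $W''(1)=-\rho$, they have critical points $\zeta_N\to1$. There is $\delta\in(0,\rho/2)$ such that, for large $N$,
\begin{equation}\label{eq:gauss}
|w(\zeta)|\le|w(\zeta_N)|\,\ee^{-\delta N|\zeta/\zeta_N-1|^2}\qquad\text{on the circle }|\zeta|=|\zeta_N|.
\end{equation}
Near $\zeta_N$ this follows from Taylor's formula, because $\partial_y^2\re W(\ee^{\ii y})=\rho\cos\rho y$. Elsewhere it follows from \eqref{eq:A2}, because $h(\ee^{\ii y})<h(1)$ for $0<|y|\le\pi$.

Put $\nu=\max\{n,1\}$ and $\varepsilon=(\nu/N)^{1/2}\to0$. Change variables by
\[
\zeta=\zeta_N(1+\ii\varepsilon u),\qquad\widehat w(u)=w(\zeta)/w(\zeta_N).
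\]
Then $-\nu^{-1}\log\widehat w\to\rho u^2/2$ locally uniformly in $\C$. The circle in \eqref{eq:gauss} becomes a circle of radius $1/\varepsilon$ tangent to the real axis at $0$. For a fixed large $L$, replace its arc through $0$ in the strip $|\re u|\le L$ by the segment $[-L,L]$ and two vertical segments of length $O(\varepsilon)$. On the resulting curve $\widehat\Sigma$ we have $|\widehat w|\le\ee^{-\delta\nu|u|^2}$ outside $[-L,L]$.

The affine change of variables preserves \eqref{eq:orth}. Let $\widehat Q$ and $\widehat{\mathcal E}$ be the monic polynomial and the function in \eqref{eq:error} that belong to $\widehat w$ and $\widehat\Sigma$. Then $\mathcal E(\zeta)=w(\zeta_N)\widehat{\mathcal E}(u)$. If $\zeta$ stays in a compact subset of the unit disc, both $|u|$ and $\dist(u,\widehat\Sigma)$ are comparable to $1/\varepsilon$.

Suppose that $n\to\infty$. The segment $[-2/\sqrt\rho,2/\sqrt\rho]$, with the semicircle law, is a regular arc for $\rho u^2/2$, and \eqref{eq:strict} holds on the rest of the real line. The potential of the semicircle law grows logarithmically, so \eqref{eq:tail} holds with $\Sigma_0=[-L,L]$ if $L$ is large. By Proposition~\ref{prop:RH}, the solution of \eqref{eq:orth} is unique up to a factor and has degree $n$, the zeros of $\widehat Q$ are bounded, and
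\begin{equation}\label{eq:small}
\log|\widehat{\mathcal E}(u)|=O\bigl(\nu\log(1/\varepsilon)\bigr)=o(N)
\end{equation}
for the points $u$ just described.

Suppose that $n$ is constant. By dominated convergence, the moments of $\widehat w$ tend to those of $\ee^{-\nu\rho u^2/2}$ on the real line. So the same uniqueness holds, and $\widehat Q$ tends to a rescaled Hermite polynomial. By orthogonality,
\[
2\pi\ii\,u\,\widehat Q(u)^2\,\widehat{\mathcal E}(u)=\int_{\widehat\Sigma}\frac u{t-u}\,\widehat Q(t)^2\,\widehat w(t)\dd t.
\]
The factor $u/(t-u)$ is bounded and tends to $-1$, so the integral has a non-zero limit. This gives \eqref{eq:small} again.

In both cases the zeros of $Q$ tend to $1$, which proves (1) and (2). Statement (3) follows from \eqref{eq:small} and $N^{-1}\log|w(\zeta_N)|\to-W(1)=1/\rho$.\qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:conv}]
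Formula \eqref{eq:rate} is statement (3) at the points $\zeta=z/r\to0$. Since $r\to\infty$, it implies convergence. In each of the three listed situations, every sequence of indices has a subsequence along which $n/N$ converges. Theorem~\ref{thm:main} applies to this subsequence, by Lemma~\ref{lem:theta} and Example~\ref{ex:ML}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:best}]
We use the winding number argument of \cite{Trefethen}. For large $N$,
\begin{equation}\label{eq:rouche}
\min_{|z|=s}|f-[m/n]|\le e_{m,n}(s)\le\max_{|z|=s}|f-[m/n]|.
\end{equation}
Indeed, suppose that a rational function $S$ of type $(m,n)$ had an error below the minimum. By Rouché's theorem, $S-[m/n]$ would be a non-zero function with at least $N+1$ zeros in $|z|<s$. But its numerator has degree at most $N$.

The first claim follows from \eqref{eq:rouche}, \eqref{eq:rate} and $\log r=O(\log N)$. By (3), the function $\log|\mathcal E|$ is harmonic and $O(N)$ in a fixed disc about the origin. Its oscillation on $|\zeta|=s/r$ is therefore $O(N/r)$. If $\rho<1$, then $N/r=v(r)/(Tr)\to0$, and the two bounds in \eqref{eq:rouche} are asymptotically equal.
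\end{proof}

\section{Failure at order one}\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\mathcal X$ be the Banach space of series $g=\sum g_jz^j$ with norm $\sum|g_j|\ee^{j^2}$. Its elements are entire functions of order zero, and the polynomials are dense in it. For $g\in\mathcal X$ write $\ee^z+g=\sum a_jz^j$, and put
\[
Q_n(z)=\det(a_{i+j-1}-za_{i+j})_{i,j=1}^n,\qquad\Han_n(g)=Q_n(0).
\]
Each $\Han_n$ is a non-zero polynomial in finitely many coefficients, so it is non-zero on a dense open set. When $\Han_n\ne0$, the denominator of $[n/n]$ is unique up to a factor and equals $Q_n$ \cite[Ch.~1]{BGM}. By uniqueness, its zeros are then poles of $[n/n]$.

For an integer $s\ge1$, let $\mathcal G_s$ be the set of $g$ such that, for some $n\ge s$, we have $\Han_n\ne0$ and $Q_n$ has a zero in $|z|<1/s$. This set is open. By Baire's theorem it suffices to show that it is dense. Suppose that it misses an open ball $\mathcal B$. Shrinking $\mathcal B$, we may assume that $\Han_s\ne0$ on $\mathcal B$.

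For $n\ge s$ we have $|Q_n'(0)|\le ns|\Han_n|$ at the points of $\mathcal B$ where $\Han_n\ne0$, and by continuity on all of $\mathcal B$. Neither $\Han_n$ nor $Q_n'(0)+a_{2n}\Han_{n-1}$ depends on $a_{2n}$. Varying $a_{2n}$, we conclude that $\Han_{n-1}$ vanishes at every zero of $\Han_n$ in $\mathcal B$. By induction, $\Han_n\ne0$ on $\mathcal B$ for all $n\ge s$.

Take a polynomial $p\in\mathcal B$ of degree $d\ge1$, and put $J=2d+1$. Choose $\eta>0$ such that $p+tz^J\in\mathcal B$ for $|t|\le\eta$. For $n>J$, the function $t\mapsto\Han_n(p+tz^J)$ is a polynomial of degree $J$. Its leading coefficient has modulus
\[
d_{n,J}=\Bigl|\det\Bigl(\frac1{(i+j-1)!}\Bigr)_{i,j=J+1}^n\Bigr|=\prod_{i=0}^{n-J-1}\frac{i!}{(n+J+i)!},
\]
by the classical evaluation of the determinants of the exponential series \cite[\S1.2]{BGM}. This polynomial has no zeros in $|t|\le\eta$. Hence
\begin{equation}\label{eq:lower}
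\frac{|\Han_n(p)|}{d_{n,0}}\ge\eta^J\frac{d_{n,J}}{d_{n,0}}=\eta^J\prod_{j=0}^{J-1}\frac{(n+j)!}{(n-j-1)!}\sim\eta^Jn^{J^2}.
\end{equation}

On the other hand, $M=(1/(i+j-1)!)_{i,j=1}^n$ is the moment matrix of the functional $x^j\mapsto1/(j+1)!$. Its orthogonal polynomials are the Bessel polynomials \cite{KF}
\[
\sum_{j=0}^lb_{l,j}x^j,\qquad b_{l,j}=\frac{(-1)^j(l+j)!}{(l-j)!\,j!},
\]
and the functional takes the value $(-1)^l/(2l+1)$ on the square of the $l$-th one. With $b_{l,j}=0$ for $j>l$, it follows that for $i,j\le d$
\[
(M^{-1})_{ij}=\sum_{l<n}(-1)^l(2l+1)\,b_{l,i-1}b_{l,j-1}=O(n^{4d}).
\]
Now $\Han_n(p)=\det(M+M_p)$, where $M_p$ vanishes outside a fixed upper left $d\times d$ block. Thus $|\Han_n(p)|/d_{n,0}=|\det(I+M^{-1}M_p)|=O(n^{4d^2})$. Since $J^2>4d^2$, this contradicts \eqref{eq:lower}.
\end{proof}

\appendix
\section{Orthogonal polynomials near a regular arc}\label{app}

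The result of this appendix is a version of the one-cut analysis of Deift, Kriecherbauer, McLaughlin, Venakides and Zhou \cite{DKMVZ,Deift}. For complex weights see Aptekarev \cite{Aptekarev}, and for rational interpolation of the exponential see Claeys and Wielonsky \cite{CW}. We include a proof because our fields converge at no prescribed rate.

Let $V$ be holomorphic in a simply connected domain $\Omega$. Let $\Gamma\subset\Omega$ be an analytic Jordan arc from $b_1$ to $b_2$, and let $R=\sqrt{(\zeta-b_1)(\zeta-b_2)}\sim\zeta$ be cut along $\Gamma$. We call $\Gamma$ a \emph{regular arc} for $V$ if it carries a probability measure $\mu$, with potential $U(\zeta)=\int\log|\zeta-t|\dd\mu(t)$, such that $\re V-2U$ equals a constant $\ell$ on $\Gamma$ and
\begin{equation}\label{eq:defreg}
V'(\zeta)-2\int\frac{\mathrm d\mu(t)}{\zeta-t}=R(\zeta)H(\zeta),
\end{equation}
where $H$ is holomorphic in $\Omega$ and has no zeros on $\Gamma$. At interior points of $\Gamma$, the two normal derivatives of $\re V-2U-\ell$ are then equal and non-zero. They are negative, because the function is superharmonic.

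\begin{proposition}\label{prop:RH}
Let $\Gamma$ be a regular arc for $V$. Let $\Sigma_0\subset\Omega$ be a compact piecewise smooth Jordan arc that extends $\Gamma$ at both ends, with
\begin{equation}\label{eq:strict}
\re V-2U-\ell>0\quad\text{on }\Sigma_0\setminus\Gamma.
\end{equation}
Along a sequence $n\to\infty$, let curves $\Sigma\supset\Sigma_0$ and weights $w$ be given that satisfy the following conditions, with constants independent of $n$.
\begin{itemize}
\item $\Sigma$ is simple and piecewise smooth, and it is closed or ends in two rays. Its length in any disc is at most a constant times the radius, and $\dist(\Sigma\setminus\Sigma_0,\Gamma)$ is bounded below by a positive constant.
\item $w$ is holomorphic near $\Sigma$, and $w=\ee^{-nV_n}$ in $\Omega$, where the $V_n$ are holomorphic and converge to $V$ locally uniformly.
\item For some $\delta_0>0$,
\begin{equation}\label{eq:tail}
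|w(\zeta)|\,\ee^{n(2U(\zeta)+\ell)}\le\ee^{-\delta_0n(1+|\zeta|)},\qquad\zeta\in\Sigma\setminus\Sigma_0.
\end{equation}
\end{itemize}
Then, for large $n$, the solutions of \eqref{eq:orth} of degree at most $n$ are the multiples of one monic polynomial $Q$ of degree $n$. Every neighborhood of $\Gamma$ eventually contains all its zeros, and their normalized counting measures tend to $\mu$. For each $\delta>0$, the function $\mathcal E$ in \eqref{eq:error} satisfies
\begin{equation}\label{eq:second}
(1+|\zeta|)\,|\mathcal E(\zeta)|=\ee^{-n(2U(\zeta)+\ell+o(1))},
\end{equation}
uniformly for $\dist(\zeta,\Sigma)\ge\delta(1+|\zeta|)$.
\end{proposition}

\begin{proof}
\emph{Moving the endpoints.} Fix a loop $\gamma\subset\Omega$ around $\Gamma$, and regard
\[
I_j=\frac1{2\pi\ii}\oint_\gamma\frac{t^jV'(t)}{\sqrt{(t-b_1)(t-b_2)}}\dd t,\qquad j=0,1,
\]
as holomorphic functions of $(b_1,b_2)$. At the endpoints of $\Gamma$, equation \eqref{eq:defreg} gives $(I_0,I_1)=(0,2)$, $\partial I_0/\partial b_i=H(b_i)/2$ and $\partial I_1/\partial b_i=b_iH(b_i)/2$. The Jacobian is $(b_2-b_1)H(b_1)H(b_2)/4\ne0$. So the equations $(I_0,I_1)=(0,2)$, with $V_n$ in place of $V$, have solutions $b_{i,n}\to b_i$.

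Let $R_n$ be the corresponding root, cut along an arc $\Gamma_n$ that tends to $\Gamma$ and is specified below. The integrals \eqref{eq:HC}, with $V_n$, $R_n$, $1$ in place of $W$, $R_0$, $\tau$, give functions $H_n\to H$ and $C_n=\zeta^{-1}+O(\zeta^{-2})$ with $V_n'-2C_n=R_nH_n$. Let $g_n=\log\zeta+O(\zeta^{-1})$ be a primitive of $C_n$, and define $\ell_n$ by
\[
\varphi_n(\zeta)=\int_{b_{2,n}}^\zeta R_nH_n\dd t=V_n(\zeta)-2g_n(\zeta)-\ell_n.
\]
The functions $\ee^{g_n}$ and $\ee^{\varphi_n/2}$ are single-valued off $\Gamma_n$. We have $\varphi_{n,+}+\varphi_{n,-}=0$ on $\Gamma_n$, and $\varphi_{n,\pm}(b_{1,n})\in2\pi\ii\mathbb Z$. Moreover $\re\ell_n\to\ell$, and $\re g_n-U\to0$ uniformly outside each neighborhood of $\Gamma$.

\emph{Choosing the contours.} Since $H(b_i)\ne0$, a small fixed disc about each $b_i$ carries conformal coordinates $\xi_n\to\xi$ with $\varphi_n=\frac43\xi_n^{3/2}$ modulo $2\pi\ii$. Here $\Gamma$ corresponds to $\xi\le0$. By \eqref{eq:strict}, the arc $\Sigma_0$ leaves $b_i$ within the sector $|\arg\xi|<\pi/3$.

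Shrinking the discs and using Cauchy's theorem, we deform $\Sigma_0$ so that it follows the real $\xi_n$-axis inside them. Its part between $b_{1,n}$ and $b_{2,n}$ is $\Gamma_n$. We can arrange that $\Gamma_n\to\Gamma$, and that $\re\varphi_n$ is bounded below by a positive constant on the rest of $\Sigma_0$ outside the discs. We also draw a lens around $\Gamma_n$ whose sides follow $\arg\xi_n=\pm2\pi/3$ in the discs. By the sign of the normal derivatives, we may take $\re\varphi_n$ to be bounded above by a negative constant on these sides outside the discs. All of this can be done in an arbitrarily small fixed neighborhood of $\Gamma$.

\emph{The Riemann--Hilbert problem.} Let $\sigma_3=\operatorname{diag}(1,-1)$. We seek a matrix $Y$, holomorphic off $\Sigma$, with
\[
Y_+=Y_-\begin{pmatrix}1&w\\0&1\end{pmatrix}\quad\text{on }\Sigma,\qquad Y(\zeta)\zeta^{-n\sigma_3}\to I\quad\text{as }\zeta\to\infty.
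\]
By \cite{FIK}, this problem has at most one solution. If a solution exists, then the solutions of \eqref{eq:orth} of degree at most $n$ are the multiples of the monic polynomial $Q=Y_{11}$, and $Y_{12}=Q\mathcal E$.

The matrix $\widetilde Y=\ee^{n\ell_n\sigma_3/2}\,Y\,\ee^{-n(g_n+\ell_n/2)\sigma_3}$ tends to $I$ at infinity. On $\Sigma\setminus\Gamma_n$ its jump is unipotent and upper triangular, with entry $w\,\ee^{n(2g_n+\ell_n)}$, which equals $\ee^{-n\varphi_n}$ in $\Omega$. On $\Gamma_n$ its jump is
\[
\begin{pmatrix}\ee^{n\varphi_{n,+}}&1\\0&\ee^{n\varphi_{n,-}}\end{pmatrix}
=\begin{pmatrix}1&0\\\ee^{n\varphi_{n,-}}&1\end{pmatrix}\begin{pmatrix}0&1\\-1&0\end{pmatrix}\begin{pmatrix}1&0\\\ee^{n\varphi_{n,+}}&1\end{pmatrix}.
\]
We move the outer factors to the sides of the lens. The middle factor is the jump of
\[
M=\frac12\begin{pmatrix}\eta+\eta^{-1}&-\ii(\eta-\eta^{-1})\\\ii(\eta-\eta^{-1})&\eta+\eta^{-1}\end{pmatrix},\qquad
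\eta=\Bigl(\frac{\zeta-b_{2,n}}{\zeta-b_{1,n}}\Bigr)^{1/4},\quad\eta(\infty)=1.
\]
In each disc, the jumps are those of the Airy parametrix in the variable $n^{2/3}\xi_n$ \cite[\S7.6]{Deift}. This parametrix matches $M$ on the boundary circle up to a factor $I+O(1/n)$, with a uniform constant because $\xi_n\to\xi$.

Dividing by the parametrices in the discs and by $M$ outside, we arrive at a problem for a matrix $Z$ normalized at infinity. Its jumps are $I+O(1/n)$ on the two circles. Elsewhere they are exponentially close to $I$ in $L^1\cap L^\infty$, by the choice of contours and by \eqref{eq:tail}. The length condition makes the Cauchy operators of these contours uniformly bounded in $L^2$ \cite{David}. So for large $n$ the problem is solved by a Neumann series \cite[\S7.5]{Deift}, and $Z=I+O(1/(nd))$ at distance $d$ from its contour. Reversing the transformations produces $Y$.

\emph{Conclusion.} Outside the lens and the discs,
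\[
Q=\ee^{ng_n}(ZM)_{11},\qquad\mathcal E=\ee^{-n(2g_n+\ell_n)}\frac{(ZM)_{12}}{(ZM)_{11}}.
\]
Since $\eta^4\ne1$ at finite points, both $|M_{11}|$ and $(1+|\zeta|)|M_{12}|$ lie between positive constants outside any neighborhood of $\Gamma$. This proves \eqref{eq:second}.

Take a loop close to $\Gamma$, and choose the lens and the discs inside it. On this loop $Q\ee^{-ng_n}=M_{11}+O(1/n)$. Near the points where the loop crosses $\Sigma_0$, this follows by repeating the argument with $\Sigma_0$ slightly displaced, which preserves \eqref{eq:strict} and does not change $Q$. By the maximum principle the estimate holds everywhere outside the loop, so $Q$ has no zeros there. Hence $n^{-1}\log|Q|\to U$ locally uniformly off $\Gamma$. Any weak limit of the normalized counting measures of the zeros therefore has potential $U$ almost everywhere, and so equals $\mu$.
\end{proof}

\end{document}
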